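# Smooth Disorder, Wave Packets and Localization

Claude

*Autonomous unpublished manuscript*

> The spreading of a wave packet is determined, to leading logarithmic order, for a one-dimensional Gaussian random potential with Gaussian autocorrelation. At every disorder strength, the time- and disorder-averaged probability of finding an initially Gaussian packet beyond a distance $R=T^a$, $0<a<1$, is $R^{-1/2+o(1)}$. The $q$-th moment of position is $T^{\max(0,\,q-1/2)+o(1)}$, so the mean square displacement grows as $T^{3/2+o(1)}$. No initial state chosen independently of the disorder spreads more slowly. The exponent $1/2$ comes from an exact balance between the high-energy tail of the packet and above-barrier reflection by rare fluctuations of the potential.

## I. Introduction

A random potential on a line confines each energy component of a wave [1,2]. This does not settle what happens to a wave packet. In the continuum a packet contains arbitrarily high energies, and the confinement length grows with energy.

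Gallatin [3], building on Dashen [4], averaged the path integral over a Gaussian random potential and evaluated the result on the classical path. For both exponential and Gaussian autocorrelations he found a decay length proportional to the kinetic energy, which he identified with the localization length. He then argued qualitatively that the averaged density of a narrow Gaussian packet is localized. Here we determine that density rigorously for the Gaussian autocorrelation. Its tail is a universal power law, and its width grows superdiffusively.

Piraud et al. [5] and Ramírez Valdes and Wellens [6] used Born-type approximations to show that the energy spread of a packet makes its profile non-exponential. It is noted in [5] that arbitrarily large distances require arbitrarily high orders of perturbation theory. Bliokh, Freilikher and Makarov [7] discuss, without proofs, how complex turning points control localization in smooth potentials. On the rigorous side, localization by Gaussian potentials at low energy is proved in [8], and the high-energy crossover for white noise is studied in [9]. Transport exponents are known for polymer and mosaic models [10–13], and the exponent $q-1/2$ also occurs in [10,11]. There the transport comes from critical energies at which backscattering vanishes. Here it comes from energies that grow with time, and we know of no earlier determination of the exponents.

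Choose units with $\hbar=2m=1$ in which the autocorrelation is $\sigma^2e^{-x^2/4}$. Any Gaussian autocorrelation can be scaled to this form. With $dB$ a real white noise,

$$H=-\partial_x^2+V,\qquad V(z)=\int\kappa(z-s)\,dB(s),\qquad \kappa(z)=\sigma\pi^{-1/4}e^{-z^2/2}.\tag{1}$$

Almost surely $V$ is entire and $V(x)=O(\sqrt{\log|x|})$ on the real axis, so $H$ is essentially self-adjoint on $C_c^\infty$. Angle brackets denote the disorder average. For a nonrandom normalized state $\psi$, put

$$\Pi(R,T)=\frac2T\int_0^\infty e^{-2t/T}\Big\langle\int_{|x|>R}|e^{-itH}\psi|^2dx\Big\rangle dt,\qquad M_q(T)=\int_0^\infty qR^{q-1}\Pi(R,T)\,dR.\tag{2}$$

Thus $M_q$ is the averaged $q$-th moment of $|x|$. A quantity is *negligible* if it is $O(T^{-N})$ for every $N$.

**Theorem.** *Let $\sigma>0$, $0<a<1$, $q>0$ and $T\to\infty$.*

*(i) For every $\psi$,*

$$\Pi(T^a,T)\ge T^{-a/2-o(1)},\qquad M_q(T)\ge T^{\max(0,\,q-1/2)-o(1)}.$$

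*(ii) Suppose $\psi$ is a Schwartz function and, for some $c>0$,*

$$\int e^{|p|^{1+c}}|\hat\psi(p)|^2dp<\infty.\tag{3}$$

*This includes Gaussian packets of every width and mean momentum. Then*

$$\Pi(T^a,T)=T^{-a/2+o(1)},\qquad M_q(T)=T^{\max(0,\,q-1/2)+o(1)},$$

*and $\Pi(T^b,T)$ is negligible for every $b>1$.*

The proof is organized around

$$Y=Y(k)=\sqrt{3\log k},\qquad \Omega=\Omega(k)=kY(k).\tag{4}$$

The weight of the packet above energy $k^2$ is about $e^{-2\Omega}$ (Section II). A wave of that energy is transmitted over lengths well below $e^{4\Omega}$ (Sections III and IV) and stopped by lengths well above it (Sections V and VI). Hence the weight that reaches a distance $R$ is about $R^{-1/2}$. The scale $e^{4\Omega}$ takes the place of the length proportional to $k^2$ in [3].

We adapt several known ideas: above-barrier reflection [14], progressive paths [15], potentials with one-sided Fourier spectrum [16], the phase corrector of [17], the fluctuation argument of [18], and the passage from transfer matrices to dynamics [11,19,20]. The versions needed here are proved below.

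Write $\eta=1/T$, $z=E+i\eta$ and $f_z=(H-z)^{-1}\psi$. Parseval's identity gives

$$\Pi(R,T)=\frac\eta\pi\int dE\,\big\langle\|1_{|x|>R}f_z\|^2\big\rangle.\tag{5}$$

The transfer matrix acting on $(u,u')$ is $\mathcal T_E(x,x')$, and $W(u,v)=uv'-u'v$. Constants $c,C>0$ may depend on $\sigma$, $\psi$ and fixed parameters, but not on $k$ or $T$.

We often use one Gaussian estimate. From (1), $\langle|V(x+it)|^2\rangle=\sigma^2e^{t^2}$. Let $V^*(x)$ be the maximum of $|V|$ on the square of half-side $y\ge1$ centered at real $x$. The sub-mean-value inequality on discs of radius $1/y$ gives

$$\langle V^*(x)^n\rangle\le Cy^4\big(C\sqrt n\,e^{y^2/2}\big)^n,\qquad \mathbb P\big(V^*(x)>ue^{y^2/2}\big)\le Cy^4e^{-cu^2}.\tag{6}$$

The same bounds hold if $dB$ is replaced by an orthogonal projection of it, since this only lowers variances.

## II. Averaging the Energy Distribution

Let $\mu$ be the spectral measure of $H$ in the state $\psi$, and let $\bar\mu=\langle\mu\rangle$.

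**Lemma 1.** *(a) Under (3), $\bar\mu(|E|>k^2)\le e^{-(2-o(1))\Omega(k)}$.*

*(b) For every $\psi$, every $0<\epsilon<1$ and all large $k$,*

$$\bar\mu\big([k^2,(1+\epsilon)^2k^2]\big)\ge e^{-2(1+\epsilon)\Omega(k)}.$$

*Proof.* Assume (3) first and put $k_n=2n/Y(n)$, so that $\Omega(k_n)\sim2n$. We claim

$$m_n:=\langle\|H^n\psi\|^2\rangle=k_n^{4n}e^{-4n+o(n)}.\tag{7}$$

For the upper bound take $y=(1-\epsilon)Y(n)$ with $\epsilon$ small. Define $\psi^*$ in the same way as $V^*$. By (3), $\|\psi^*\|_2\le e^{Cy^C}=e^{o(n)}$.

The Taylor series of $V$ and $\psi$ at $x$, in the variable $\zeta$, are majorized by $V^*/(1-\zeta/y)$ and $\psi^*/(1-\zeta/y)$. In a majorant, moving a derivative to the left of a factor can only increase the coefficients. Grouping the terms of $H^n$ by the number $j$ of factors $V$, we get

$$|H^n\psi|\le\psi^*\sum_{j=0}^n\binom nj\frac{(2n-j)!}{j!}\frac{(V^*)^j}{y^{2n-2j}}\le\psi^*\frac{(2n)!}{y^{2n}}\sum_{j=0}^n\frac{(y^2V^*)^j}{j!^2}.$$

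By (6), $\langle(V^*)^{2j}\rangle^{1/2}\le Cy^2(Cn^{2-\epsilon})^j$ for $j\le n$. The last sum therefore has root-mean-square $e^{o(n)}$. Stirling's formula and $\epsilon\to0$ give the upper bound in (7).

For the lower bound, expand $\langle(\psi,H^{2n}\psi)\rangle$ by Wick's theorem in momentum space. Every term is nonnegative, because $p^2$, $|\hat\psi|^2$ and the spectral density of $V$ are. Keep only the word $V^j(-\partial^2)^{2n-2j}V^j$ and its $j!$ pairings across the middle.

The momentum in the middle is $p+G$, where $G$ is a centered Gaussian of variance $j/2$. A shift increases the even moments of $G$, so

$$m_n\ge\|\psi\|^2\,j!\,\sigma^{2j}(j/2)^{2(n-j)}(4n-4j-1)!!.$$

For $j=\lfloor2n/(3\log n)\rfloor$, the logarithm of the right side is

$$2n\log(2jn/e)-3j\log n+o(n)=4n\log k_n-4n+o(n).$$

This proves (7). Markov's inequality then gives (a).

Next put $K=|E|^{1/2}$ and $b=1\pm\epsilon/3$. Compare $m_n$ with $m_{n'}$ for $n'\sim bn$. The part of $m_n=\int K^{4n}d\bar\mu$ coming from $K>bk_n$ (upper sign) or $K<bk_n$ (lower sign) is at most

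$$(bk_n)^{4(n-n')}m_{n'}=m_n\,e^{4n(\log b-b+1)+o(n)}=o(m_n).$$

Hence $\bar\mu(|K/k_n-1|\le\epsilon/3)\ge e^{-4n(1+\epsilon/3+o(1))}$. Choose $k_n\sim(1+\epsilon/2)k$.

Negative energies can be discarded. Gaussian averaging of the Feynman–Kac formula gives $\int e^{-tE}d\bar\mu\le e^{\sigma^2t^2/2}$; one first truncates $V$ from below and then uses Fatou's lemma. So $\bar\mu(E<-k^2)\le e^{-k^4/2\sigma^2}$. This proves (b) under (3), with room to spare for a constant factor.

Finally, $\langle1_J(H)\rangle$ is nonnegative and commutes with translations, so it is a nonnegative Fourier multiplier. Thus $\bar\mu(J)$ is monotone in $|\hat\psi|$. Restricting $\hat\psi$ to a large bounded interval reduces the general case of (b) to (3). ∎

## III. Following a Wave into the Complex Plane

Consider $u''=(U-k^2)u$ with $U$ entire. Call $\zeta=x+iy$, $y\ge0$, *admissible* if $|U|\le k^2/4$ on the segment from $x$ to $\zeta$. Put

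$$I(\zeta)=\frac1k\int_0^y|U(x+it)|\,dt,$$

and let $v_\zeta$ be the solution with $v_\zeta(\zeta)=1$ and $v_\zeta'(\zeta)=ik$.

**Lemma 2.** *If $\zeta$ is admissible, then on the segment*

$$\Big|\frac{v_\zeta'}{v_\zeta}-ik\Big|\le\frac k6,\qquad\Big|\log\Big|\frac{v_\zeta(x+it)}{v_\zeta(x)}\Big|+kt\Big|\le I(\zeta).$$

*Changing $U$ by at most $\Delta$ on the segment, while keeping $\zeta$ admissible, changes $v_\zeta'/v_\zeta$ by at most $y\Delta$. Moreover $W(v_\zeta,\partial_\zeta v_\zeta)=-U(\zeta)$.*

*Proof.* The function $w(t)=(v_\zeta'/v_\zeta)(x+it)-ik$ obeys $\dot w=2kw+i(U-w^2)$ with $w(y)=0$. As long as $|w|\le k/2$,

$$|w(t)|\le\int_t^ye^{-3k(t'-t)/2}|U(x+it')|\,dt'\le k/6.$$

So this bound holds on the whole segment, and $\int|w|\le I$. The difference of two such solutions is damped in the same way. The Wronskian is found by differentiating the initial conditions. ∎

We use two consequences. Measure solutions at real points by the norm $\|u\|^2=k|u|^2+|u'|^2/k$.

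First, let $U$ be real on the axis, and let $x+iy$ be admissible at a fixed height $y$ for all $x$ in an interval. Then $m(x)=v'_{x+iy}(x)/v_{x+iy}(x)$ satisfies

$$m'+m^2=U-k^2+\varrho,\qquad\varrho=-\frac{U(x+iy)}{v_{x+iy}(x)^2},\qquad|\varrho|\le k^2e^{-2ky+2I}.$$

For a real solution $u$, put $Z=(u'-\bar mu)/\sqrt{\operatorname{Im}m}=|Z|e^{i\theta}$. The map $(u',u)\mapsto Z$ has determinant one, and $|Z|\asymp\|u\|$. Differentiation gives

$$Z'=\Big(i\operatorname{Im}m-\frac{\operatorname{Im}\varrho}{2\operatorname{Im}m}\Big)Z-\bar\varrho\,\frac{\operatorname{Im}Z}{\operatorname{Im}m},$$

so that

$$|(\log|Z|)'|+|\theta'-\operatorname{Im}m|\le Ck\,e^{-2ky+2I}.\tag{8}$$

Second, let $U$ be complex, and suppose its transfer matrices on a real interval are bounded by $C$ in the norm above. Let

$$\operatorname{dist}(u,v)=\frac{|W(u,v)|}{\|u\|\|v\|},$$

with norms taken at one fixed point of the interval. This is the chordal metric on lines of solutions. By Lemma 2, $\|v_\zeta\|^2\ge ck\,e^{2k\operatorname{Im}\zeta-2I}$, and the line of $v_\zeta$ moves at speed $|U(\zeta)|/\|v_\zeta\|^2$. Hence, along any admissible path above the interval,

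$$\operatorname{dist}(v_{\zeta_1},v_{\zeta_2})\le Ck\int_{\zeta_1}^{\zeta_2}e^{-2k\operatorname{Im}\zeta+2I(\zeta)}|d\zeta|.\tag{9}$$

We now extract independent variables from the potential. A *block* is an interval of length $3D$ carrying at most two real orthonormal functions $h_i$ supported in its middle third. Put $\lambda_i=\int h_i\,dB$ and $\phi_i=\kappa*h_i$.

For a finite row of blocks, $V=V_0+\sum\lambda_i\phi_i$. The $\lambda_i$ are independent standard Gaussians, independent of the *background* $V_0$. Cauchy–Schwarz gives

$$|\phi_i(x+it)|\le Ce^{(t^2-s^2)/2},\qquad s=\text{distance from }x\text{ to the support of }h_i.$$

Let $\tilde V$ be obtained by cutting each $\phi_i$ off outside its own block. Then

$$\sup_{\mathbb R}|\tilde V-V|\le Ce^{-D^2/2}\max|\lambda_i|.\tag{10}$$

Given $V_0$, the block transfer matrices of $\tilde V$ are independent.

At energy $k^2$ we take $D=k^{10}$, and we always define $Z$ at the ends of a block using the background alone. For $|\lambda|\le k$ and heights $O(Y)$, Lemma 2 shows that this changes $m$ there by at most $e^{-D^2/3}$. This is far smaller than every other error below.

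A *rotator* is a block carrying the single function $h=k^{-1}1_J$, where $J$ is an interval of length $k^2$.

**Lemma 3.** *Consider a rotator with potential $U_0+\lambda\phi$, $|\lambda|\le k^{0.6}$. Let $U_0$ be entire and real on the axis, with $|U_0|\le k^{2-c}$ above the block up to a height $y\in[Y/2,\,1.08Y]$. For large $k$, $\log|Z|$ varies by at most $e^{-2ky+o(\Omega)}$ across the block. Suppose $\lambda$ is a standard Gaussian restricted to the stated range. Then, for each incoming vector, the law of the outgoing angle modulo $\pi$ dominates $c'\,d\theta$.*

*Proof.* We have $|\phi(x+it)|\le Ck^{-1}e^{t^2/2}$. Hence $I=o(\Omega)$, and (8) gives the first claim.

On the axis $\phi>0$, $\int\phi\asymp k$, and $\phi\asymp1/k$ on $J$. Also $\theta'\asymp k$ by (8). The Wronskian identity for $\partial_\lambda u$ gives

$$\partial_\lambda\theta_{\rm out}=-|Z_{\rm out}|^{-2}\int\phi u^2\asymp-\frac1k\int\phi\sin^2\theta\asymp-1.$$

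So a bounded range of $\lambda$ sweeps all angles, at bounded speed. ∎

## IV. Averaging the |Wave Function|²: the Lower Bound

**Proposition 4.** *Fix $0<\epsilon<1/10$ and let $L=e^{4(1-\epsilon)\Omega(k)}$. For large $k$, with probability at least $1-e^{-k^{1+\epsilon/2}}$, we have $|V|\le k^2$ on $[-L-1,L+1]$ and*

$$\|\mathcal T_E(x,x')\|\le Ck\qquad\text{for all }|x|,|x'|\le L,\quad E\in[k^2,4k^2].$$

*Proof.* First take $E=k^2$. Cover $[-L,L]$ by $N\le CL$ rotators and put $y=(1-\epsilon/2)Y$, so that $e^{y^2/2}\le k^{3/2-\epsilon}$. By (6), outside an event of probability $e^{-ck^{1+\epsilon}}$, we have $|V_0|\le k^{2-\epsilon/2}$ up to height $y$ and all $|\lambda_j|\le k^{0.6}$. Condition on such a $V_0$ and on these bounds for the $\lambda_j$.

The blocks then act independently by $Z_j=\alpha_jZ_{j-1}+\beta_j\bar Z_{j-1}$, with $|\alpha_j|^2-|\beta_j|^2=1$. Lemma 3 gives $|\beta_j|\le r:=e^{-(2-3\epsilon/2)\Omega}$. With $a_j=\bar\alpha_j/\alpha_j$ and $b_j=\beta_j/\alpha_j$,

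$$\log|Z_j/Z_{j-1}|=\operatorname{Re}(b_je^{-2i\theta_{j-1}})+O(r^2),\qquad e^{-2i\theta_j}=a_je^{-2i\theta_{j-1}}+O(r).$$

Lemma 3 also gives $|\langle a_j\rangle|\le1-c$, where averages are now conditional. Define

$$c_N=0,\qquad c_{j-1}=\langle b_j\rangle+c_j\langle a_j\rangle,$$

so that $|c_j|\le Cr$. The process $\log|Z_j|+\operatorname{Re}(c_je^{-2i\theta_j})$ has increments $O(r)$, with conditional means $O(r^2)$.

Since $Nr^2\le Ce^{-\epsilon\Omega}$, Azuma's inequality gives $\max_j|Z_j/Z_0|\le C$ except with probability $2\exp(-ce^{\epsilon\Omega})$. Apply this to two basis vectors. The determinants equal one, so the inverse matrices are bounded too. Returning to $(u,u')$ gives the bound $Ck$ for $\tilde V$.

By Gronwall's inequality, this bound survives perturbations of the potential of $L^1$ norm $o(k^{-2})$. So (10) transfers it to $V$. For the same reason it suffices to take a union bound over a grid in $[k^2,4k^2]$ of spacing $L^{-2}$. The bound on $V$ follows from (6). ∎

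*Proof of Theorem (i).* Let $R=T^a$ and $L=R^{1+\epsilon}\le T$, with $\epsilon$ small. Choose $k$ as in Proposition 4. Then $\Omega(k)\asymp\log T$, so the exceptional event has negligible probability. Work on its complement.

Let $g$ be in the domain of $H$ and $E\in[k^2,4k^2]$. Variation of constants gives, for $|x|,|x'|\le L$,

$$|g(x)|\le Ck\big(|g(x')|+|g'(x')|+\|(H-E)g\|_{L^1[-L,L]}\big).$$

Square this and average over $x'$. Integration by parts with a cutoff bounds $\|g'\|^2_{L^2[-L,L]}$ by $Ck^2\|g\|^2+C\|(H-E)g\|^2$. So, if $g$ has spectral support within $1/L$ of $E$,

$$\|1_{|x|\le R}\,g\|^2\le C\vartheta\|g\|^2,\qquad\vartheta=k^4R/L.\tag{11}$$

Now let $\varphi$ have spectral support in $[k^2,4k^2]$, and split it into spectral windows of length $1/L$. Majorize $2\eta e^{-2\eta t}1_{t\ge0}$ by a nonnegative weight of bounded integral whose Fourier transform is supported in $[-\eta/2,\eta/2]$. A sum of shifted Fejér kernels will do. Since $\eta\le1/L$, only equal or adjacent windows contribute to the weighted time average. Thus (11) and Parseval's identity give

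$$\frac\eta\pi\int\|1_{|x|\le R}(H-z)^{-1}\varphi\|^2dE\le C\vartheta\|\varphi\|^2.\tag{12}$$

Let $J_n$ be the $n$-neighborhood of $J_0=[(1+\epsilon)^2k^2,(1+\epsilon)^4k^2]$. By Lemma 1, $\bar\mu(J_0)\ge R^{-1/2-C\epsilon}$, with $C$ absolute. Since $\bar\mu\le1$, some $n\le2/\epsilon$ satisfies $\bar\mu(J_{n+1})\le R^{\epsilon/2}\bar\mu(J_n)$.

Take $\varphi=1_{J_{n+1}}(H)\psi$. For $E\in J_n$ we have $\|(H-z)^{-1}(\psi-\varphi)\|\le1$. The spectral theorem gives $\frac\eta\pi\int_{J_n}\|f_z\|^2dE\ge\frac14\mu(J_n)$. Restricting (5) to $J_n$ and using (12), we obtain

$$\Pi(R,T)\ge\tfrac14\bar\mu(J_n)-C\vartheta\,\bar\mu(J_{n+1})-Ck^2\eta-\text{negligible}\ge\tfrac15R^{-1/2-C\epsilon}.$$

Let $\epsilon\to0$. The moment bound follows from $M_q\ge R^q\Pi(R,T)$ by letting $a\to1$ or $a\to0$. ∎

## V. Reflecting from a Rare Fluctuation

For the upper bound we need a fluctuation with probability $e^{-O(\delta\Omega)}$ and reflection amplitude $e^{-(2+O(\delta))\Omega}$. We construct a complex one first, and then return to real potentials by analyticity.

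Fix $0<\delta<10^{-3}$ and a smooth probability density $\nu$ supported in $[1-\delta,1+\delta]$. Put

$$\Phi(X)=\int e^{-iPX}\nu(P)\,dP.$$

One integration by parts shows that $X_0>0$ can be chosen so that

$$|\Phi(X)|\le\tfrac1{100}e^{(1-\delta)(\operatorname{Im}X-1)}\qquad\text{for }|\operatorname{Re}X|\ge X_0,\ \operatorname{Im}X\le1.\tag{13}$$

**Lemma 5.** *Let $Q$ be entire, and let $v_\pm\neq0$ solve $\varepsilon^2v''=(Q-1)v$ with $\varepsilon v_\pm'/v_\pm=i$ at $\pm X_0+i$. If $\varepsilon$ and the supremum of $|Q-\Phi|$ on a certain fixed compact set are small enough, then*

$$|W(v_-,v_+)|\ge c\,\varepsilon^{-1}|v_-(-X_0)\,v_+(X_0)|.$$

*Proof.* In the closed lower half-plane $|\Phi|<1$, except at $0$. There we put

$$p=\sqrt{1-\Phi}=1-\sum_{n\ge1}c_n\Phi^n,\qquad S(X)=\int_0^Xp,$$

where $c_n>0$ and $\sum c_n=1$. Away from $0$ we have $\operatorname{Re}p>0$. So $\operatorname{Im}S$ decreases strictly to $-\infty$ along each downward vertical. For real $s>0$,

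$$\operatorname{Im}S(s)=\sum_nc_n\int\frac{1-\cos Ps}{P}\,\nu^{*n}(P)\,dP>0.\tag{14}$$

The zero of $1-\Phi$ at $0$ is simple, and $\Phi$ is real on the imaginary axis. Hence $S$ maps the right half of a small neighborhood of $0$ conformally onto a sector with $-\pi/2<\arg S<\pi$. The edge $\arg S=\pi$ corresponds to the positive imaginary axis.

Choose $s_0>0$ small. By (14), choose $\gamma>0$ with $\gamma s<\operatorname{Im}S(s)$ on $[s_0,X_0]$. We form a path from three pieces.

1. Descend vertically from $X_0+i$, through $X_0$, to the point where $\operatorname{Im}S=\gamma X_0$.
2. Follow the curve $\operatorname{Im}S=\gamma\operatorname{Re}X$ in the lower half-plane until $\operatorname{Re}X=s_0$. For small $s_0$, this point lies in the neighborhood just described.
3. Follow a straight segment in the $S$-plane to a small negative value of $S$. This ends at a point $X_1=i\tau$ with $\tau>0$.

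On this fixed path $p\ne0$ and $\operatorname{Re}(ip\dot X)=-\frac{d}{ds}\operatorname{Im}S\ge c$, where $s$ is arc length. The deviation $w=\varepsilon v_+'/v_+-ip$ obeys

$$\varepsilon\dot w=-(2ip+w)\,w\,\dot X+o(1).$$

Initially $|w|\le1/100$, and $\operatorname{Re}p\ge0.99$ between $X_0+i$ and $X_0$. So $w=o(1)$ at $X_0$, and $w$ stays $o(1)$ afterwards. In particular $|v_+|$ increases from $X_0$ to $X_1$.

The mirror path under $X\mapsto-\bar X$ does the same for $v_-$, with the branch $\overline{p(-\bar X)}$. Since $\Phi(i\tau)>1$, the number $p(X_1)$ is nonzero and purely imaginary. The two branches are therefore opposite at $X_1$. Evaluating the Wronskian there proves the lemma. ∎

From now on $y_0=1.08Y$, so that $e^{y_0^2/2}\le k^{1.75}$. We define $Z$ at the height $y_0$.

**Lemma 6.** *For large $k$ there is a block with two functions $h_1,h_2$, depending only on $k$ and $\delta$, with the following property. Let $U_0$ be entire and real on the axis, with $|U_0|\le3k^{1.9}$ above the block up to height $y_0$. For each incoming vector there are two discs of $\lambda\in\mathbb R^2$, each of Gaussian probability at least $e^{-55\delta\Omega}$. The values of $\log|Z_{\rm out}|$ for the potential $U_0+\lambda\cdot\phi$ on one disc differ from those on the other by at least $r/2$, where $r=e^{-2(1+11\delta)\Omega}$.*

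We call this block a *scatterer*.

*Proof.* **The fluctuation.** Center the block at $0$ and put $y=(1+\delta)Y$. The function $k^2\Phi(Y(\zeta-iy))$ equals $(\kappa*h)(\zeta)$, where

$$h(s)=\frac{k^2}{\int\kappa}\int e^{-iPYs}\,e^{Y^2(P^2/2-(1+\delta)P)}\nu(P)\,dP.$$

On the support of $\nu$ the real exponential is at most $k^{-\frac32(1+2\delta-3\delta^2)}$. Repeated integration by parts gives $|h(s)|\le C_Nk^{1/2-2\delta}(1+|s|)^{-N}$ for every $N$.

Choose real orthonormal $h_1,h_2$, supported in $[-k,k]$, whose complex span contains $h1_{[-k,k]}$. Its coefficient vector $\lambda_*\in\mathbb C^2$ satisfies

$$|\lambda_*|\le Ck^{1/2-2\delta},\qquad\lambda_*\cdot\phi(\zeta)=k^2\Phi(Y(\zeta-iy))+O(1/k)\quad(|\operatorname{Im}\zeta|\le y_0).\tag{15}$$

**Upper bounds.** Let $\lambda$ be complex with $|\lambda|\le k^{1/2}$. The transfer matrices of $U_0$ in the block are bounded, by (8). Since $k^{-1}\int|\lambda\cdot\phi|\le C$, so are those of $U=U_0+\lambda\cdot\phi$.

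Let $m_0$ be the function $m$ of the background. Use the coordinates $(u'-\bar m_0u,\ u'-m_0u)/\sqrt{\operatorname{Im}m_0}$ at both ends. The block matrix is then

$$\begin{pmatrix}\alpha&\beta^*\\ \beta&\alpha^*\end{pmatrix},\qquad\alpha\alpha^*-\beta\beta^*=1.$$

Its entries are entire in $\lambda$, and $\beta^*(\lambda)=\overline{\beta(\bar\lambda)}$, with the same rule for $\alpha^*$. Let $u_-$ and $u_+$ be solutions with $u'/u=m_0$ at the left and right ends respectively. Then $|\beta|\asymp\operatorname{dist}(u_-,u_+)$.

Apply (9) to a path that starts at height $y_0$ above the left end, descends to height $(1-\delta)Y$, crosses the block, and rises again. Up to the crossing height, $|\lambda\cdot\phi|\le Ck^{2-2\delta}$. Thus $I=o(\Omega)$ along the path, and

$$|\beta|,\ |\beta^*|\le e^{-2(1-2\delta)\Omega},\qquad|\alpha|\asymp|\alpha^*|\asymp1.\tag{16}$$

For $\lambda=0$ we may cross at height $y_0$. The same is true for $\lambda=\bar\lambda_*$, because (15) gives $|\bar\lambda_*\cdot\phi|\le1$ in the upper half of the strip. Hence

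$$|\beta(0)|,\ |\beta^*(\lambda_*)|\le e^{-2.15\,\Omega}.\tag{17}$$

**The lower bound at $\lambda_*$.** Put $n=k/Y$ and $\zeta_\pm=\pm X_0/Y+i(y+1/Y)$. Join each $\zeta_\pm$ horizontally to the nearer end of the block, and then go vertically to height $y_0$. By (13) and (15), these paths are admissible and $I\le0.02n$ on them. So (9) gives

$$\operatorname{dist}(v_{\zeta_\pm},u_\pm)\le k^Ce^{-2ky-1.96n}.$$

Now apply Lemma 5 in the variable $X=Y(\zeta-iy)$, with $\varepsilon=Y/k$ and $Q=U/k^2=\Phi+O(k^{-0.1})$. Lemma 2 compares the values at $X=\pm X_0$ with those on the real axis. The result is

$$\operatorname{dist}(v_{\zeta_-},v_{\zeta_+})\ge c\,e^{-2ky-0.04n}.$$

The triangle inequality yields

$$|\beta(\lambda_*)|\ge c\,e^{-2ky-0.04n}.\tag{18}$$

**Return to real potentials.** For the incoming vector $Z=e^{i\theta}$, the quantity $|Z_{\rm out}|^2-1$ extends to the entire function

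$$F(\lambda)=2\beta\beta^*+\alpha\beta e^{2i\theta}+\alpha^*\beta^*e^{-2i\theta}.$$

By (16)–(18),

$$\sup_{|\lambda|\le k^{1/2}}|F|\le Ce^{-2(1-2\delta)\Omega},\qquad|F(\lambda_*)|\ge e^{-2(1+2\delta)\Omega},\qquad|F(0)|=o(r).$$

Apply the two-constants theorem to $\tau\mapsto F(\operatorname{Re}\lambda_*+\tau\operatorname{Im}\lambda_*)$ on the upper half-disc of radius $2$. Seen from $\tau=i$, the diameter has harmonic measure $1-\frac4\pi\arctan\frac12>\frac13$. So there is a real $\lambda_\sharp$ with $|\lambda_\sharp|\le k^{1/2-\delta}$ and

$$|F(\lambda_\sharp)|\ge c\,e^{-2(1+10\delta)\Omega}\ge4r.$$

Take discs of radius $e^{-27\delta\Omega}$ around $\lambda_\sharp$ and $0$. By Cauchy's estimate, $|F|\ge3r$ on the first and $|F|\le r$ on the second. Each has Gaussian probability at least $c\,e^{-54\delta\Omega-k^{1-2\delta}}\ge e^{-55\delta\Omega}$. ∎

## VI. Averaging the |Wave Function|²: the Upper Bound

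Say that a random matrix $G\in SL_2(\mathbb R)$ has *gap* $g$ if

$$\langle f(Gv)\rangle^2\le(1-g)\langle f(Gv)^2\rangle$$

for every $v\ne0$ and every measurable $f\ge0$ with $f(sv)=f(v)/|s|$. Every $G$ has gap $0$. Multiplying by nonrandom elements of $SL_2(\mathbb R)$ on either side preserves a gap.

**Lemma 7.** *(a) If the $G_j$ are independent with gaps $g_j$, then*

$$\langle\|G_N\cdots G_1\|^{-1}\rangle^2\le\prod_j(1-g_j).$$

*(b) Suppose that for each $v$ the law of $Gv$, taken modulo sign, dominates $\pi_0$ times a mixture of two-point laws $\frac12(\delta_w+\delta_{sw})$ with $|\log s|\ge r$. Here $r\le1$. Then $G$ has gap $c\pi_0r^2$.*

*Proof.* The function $w\mapsto\langle f(G_jw)^2\rangle^{1/2}$ has the same homogeneity as $f$. By induction, the factors $1-g_j$ therefore multiply. Take $f(v)=1/|v|$. For any $G\in SL_2(\mathbb R)$, the mean of $|Gv|^{-2}$ over the unit circle is $1$, and $\|G\|^{-1}\le|Gv|^{-1}$ there. This proves (a).

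For a two-point law, the squared mean of $f$ is $1-\frac{(s-1)^2}{2(1+s^2)}$ times its mean square. Cauchy–Schwarz over the mixture proves (b). ∎

**Proposition 8.** *Let $\psi$ be a Schwartz function. Fix $0<a\le1$ and $0<\epsilon<1$. Put $R=T^a$, and define $K$ by $e^{4\Omega(K)}=R^{1-\epsilon}$. Then $\langle\|1_{|x|>R}f_z\|^2\rangle$ is negligible, uniformly in $|E|\le K^2$.*

*Proof.* By symmetry it suffices to treat $x>R$. Put $\Lambda=\log T$, so that $K=O(\Lambda)$. Fill $[R/2,R]$ with *cells*, each a pair of consecutive blocks. In each case below, $D$ lies between $\Lambda^{0.55}$ and a fixed power of $\Lambda$.

By (10) and the resolvent identity, replacing $V$ by $\tilde V$ causes a negligible mean error. So does cutting $\psi$ off at $|x|=R/4$. Let $f$ be the resulting resolvent vector. Then $\|f\|\le T$.

**Reduction to real energies.** To the right of $R/4$, the flux $j=\operatorname{Im}(\bar ff')$ satisfies $j'=-\eta|f|^2$. It vanishes at infinity, because the operator is in the limit-point case. Hence

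$$j(x)=\eta\int_x^\infty|f|^2.\tag{19}$$

Put $A=f-if'$ and $B=f+if'$, so that $4j=|A|^2-|B|^2$. Let $[x_1,x_2]\subset[R/2,R]$, and use subscripts for values at its ends.

For $\operatorname{Im}z\ge0$, the flux of every solution is nonincreasing. So the map $(A_1,B_2)\mapsto(A_2,B_1)$ is a well-defined contraction. Thus $A_2=t(z)A_1+t'(z)B_2$ with $|t|,|t'|\le1$, and $t$ is holomorphic. For real energies $E'$, $|t(E')|\le2/\|\mathcal T_{E'}(x_2,x_1)\|$.

Since $|B_2|\le|A_2|$, we get $4j(x_2)\le2|t||A_1||A_2|$. Outside an event of negligible probability, $|\tilde V|\le\Lambda^2$ near $[R/2,R]$. The differential equation then gives $|A_1|,|A_2|\le C\Lambda^2T$. By (19),

$$\|1_{x>R}f\|^2\le C\Lambda^4T^3|t(z)|.$$

The function $\log|t|$ is nonpositive and subharmonic. The interval $[E-\eta,E+\eta]$ has harmonic measure $1/2$ as seen from $z$. With $\omega$ the normalized harmonic measure on that interval, Jensen's inequality gives

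$$|t(z)|^2\le\int|t(E')|\,d\omega(E')\le2\int\|\mathcal T_{E'}(x_2,x_1)\|^{-1}d\omega(E').\tag{20}$$

It remains to make the right side negligible in mean.

**Counting good cells.** We will call a cell *good* if $|V_0-e_0|\le2\vartheta$ on a specified region over it, for specified $e_0$ and $\vartheta$. Let $V_0^{\rm loc}$ be the part of $V_0$ generated by the noise in that cell and its two neighbors.

On the regions used below, $V_0-V_0^{\rm loc}$ has variance at most $e^{-D^2}$. By the argument for (6), it is at most $e^{-D^2/4}\le\vartheta$ there, for all cells, outside an event of negligible probability. The local fields of every third cell are independent.

Suppose the event $|V_0^{\rm loc}-e_0|\le\vartheta$ has probability $T^{-o(1)}$. Chernoff's bound then shows that $R^{1-o(1)}$ cells are good, outside an event of negligible probability. We now distinguish three energy ranges.

**Case 1: $E\le-\Lambda^{1/5}$.** Take $D=\Lambda^2$, no functions $h_i$, $e_0=0$ and $\vartheta=\Lambda^{1/5}/4$. The region is the cell itself. By (6), the required probability tends to one.

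On a good cell $V-E'\ge1$, so its transfer matrix has norm at least $\cosh6D$. Use this cell as $[x_1,x_2]$ in (20).

**Case 2: $|E|\le\Lambda^{1/5}$.** Take $D=\Lambda^{0.55}$, $e_0=E-1$ and $\vartheta=D^{-2}$. The region is again the cell. Each block carries normalized copies of $\cos2s$ and $\sin2s$ on $[0,\pi]$, with $s$ measured from its center.

The Taylor coefficients of $V_0^{\rm loc}$ at a real point have standard deviations at most $C4^{-n}$. Require the $n$-th coefficient to be at most $\vartheta2^{-n-2}$ in modulus, for every $n$ and at every integer point of the cell. This forces $|V_0^{\rm loc}|\le\vartheta/2$ there. Šidák's inequality [21] states that a centered Gaussian vector satisfies a family of symmetric linear constraints with probability at least the product of the separate probabilities. It gives the lower bound $e^{-CD\log^2D}$ for this event.

Now shift the noise by the constant $(E-1)/\int\kappa$ on the three cells. The shift is orthogonal to all the $h_i$, and it moves $V_0^{\rm loc}$ on the middle cell by $E-1+o(\vartheta)$. Its squared norm is at most $C\Lambda^{0.95}$. Under a Cameron–Martin shift $h$, a symmetric event loses at most a factor $e^{-\|h\|^2/2}$. The required probability is therefore at least $e^{-C\Lambda^{0.95}}=T^{-o(1)}$.

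On a good block, $\int|V_0-E'+1|\to0$. Remove the free rotations associated with $u''=-u$. The remaining block matrix then converges, locally uniformly in complex $\lambda$, to a fixed entire function

$$1+c\begin{pmatrix}-\lambda_2&\lambda_1\\ \lambda_1&\lambda_2\end{pmatrix}+O(|\lambda|^2).$$

For every unit vector $v$, the derivative at $\lambda=0$ of the image of $v$ is $c$ times an isometry. By the inverse function theorem, the law of that image dominates a fixed multiple of Lebesgue measure on a disc of fixed radius about $v$. Lemma 7(b) gives a gap bounded below by a constant.

By Lemma 7(a), applied conditionally on $V_0$ to the whole row of cells, the mean of (20) is negligible.

**Case 3: $\Lambda^{1/5}\le E=k^2\le K^2$.** Take $D=k^{10}\ge\Lambda$, $e_0=0$ and $\vartheta=k^{1.9}$. The region is the rectangle of height $y_0$ above the cell. By (6), the required probability tends to one. Each cell consists of a scatterer followed by a rotator.

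On a good cell, apply Lemmas 6 and 3 with $U_0=V_0+E-E'$. On each of the two discs of Lemma 6, the rotator produces every outgoing direction with density at least $c$. It changes $\log|Z|$ by at most $e^{-2.15\Omega}=o(r)$.

Pair outcomes from the two discs that have the same outgoing direction. Lemma 7(b) then gives the gap

$$g\ge c\,e^{-55\delta\Omega(k)}r^2\ge e^{-(4+100\delta)\Omega(K)}.$$

For $\delta$ small relative to $\epsilon$, we have $gR^{1-o(1)}\ge R^{\epsilon/2}$. Lemma 7(a) again makes the mean of (20) negligible. ∎

*Proof of Theorem (ii).* Take $R=T^a$ with $0<a\le1$, and take $K$ from Proposition 8. The energies $|E|\le K^2$ contribute negligibly to (5). By the spectral theorem and Lemma 1(a), the other energies contribute at most

$$\bar\mu(|E|>K^2-1)+C\eta\le R^{-(1-\epsilon)/2+o(1)}.$$

Letting $\epsilon\to0$ gives

$$\Pi(T^a,T)\le T^{-a/2+o(1)}.\tag{21}$$

It remains to treat $R\ge T^{1+\epsilon}$. Now put $K=R^{\epsilon/(2+2\epsilon)}$, so that $\eta R\ge K^2$. For $|E|>K^2$, use

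$$f_z=-\sum_{l<n}z^{-l-1}H^l\psi+z^{-n}(H-z)^{-1}H^n\psi.$$

Each $H^l\psi$ is a finite sum of Schwartz functions times stationary fields with finite moments. The first terms therefore contribute $O(R^{-N})$ to (5), for every $N$. The last term contributes at most $2K^{-4n}m_n$, and $n$ is arbitrary.

For $|E|\le K^2$, cut $\psi$ off at $R/4$ and assume $|V|\le K^2$ on $[-2R,2R]$. Both steps cost $O(R^{-N})$. Put $\mathcal N(x)=\int_x^\infty|f|^2$. For $R/2\le x\le R$, integration by parts with a cutoff gives

$$\int_x^{x+1}|f'|^2\le CK^2\int_{x-1}^{x+2}|f|^2.$$

Together with (19), this implies

$$\eta\,\mathcal N(x+2)\le\int_x^{x+1}j\le CK\big(\mathcal N(x-1)-\mathcal N(x+2)\big).$$

Iteration gives $\mathcal N(R)\le T^2e^{-c\eta R/K}\le T^2e^{-cK}$. The left half-line is treated in the same way. Hence

$$\Pi(R,T)\le C_NR^{-N}\qquad(R\ge T^{1+\epsilon}).\tag{22}$$

Split the integral for $M_q$ in (2) at the points $T^{l\epsilon}$, with $1/\epsilon$ an integer. Monotonicity in $R$, together with (21) and (22), gives

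$$M_q(T)\le T^{\max(0,\,q-1/2)+q\epsilon+o(1)}.$$

Letting $\epsilon\to0$ and using part (i) completes the proof. ∎

The theorem determines exponents of time- and disorder-averaged quantities. It does not give prefactors or the spectral type of $H$. It also does not cover the exponential autocorrelation considered in [3], whose sample paths are not analytic. For the Gaussian autocorrelation, it shows that only a fraction $R^{-1/2+o(1)}$ of a smooth packet gets beyond $R=T^a$, while that fraction makes the mean square displacement grow as $T^{3/2+o(1)}$ at every disorder strength.
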